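\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[square]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\id}{\rhd}

\title{EF1 and Pareto Optimal Division of Goods and Chores\\ under Lexicographic Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider mixtures of indivisible goods and chores and agents with \emph{lexicographic} preferences. Hosseini, Sikdar, Vaish, and Xia proved that envy-freeness up to any item (EFX) can be unattainable here even when the items are \emph{objective}, meaning that all agents agree on which ones are goods. They asked whether such instances always have an allocation that is \emph{envy-free up to one item} (EF1) and \emph{Pareto optimal} (PO). We show that they do, for any number of agents, and that one can be found in polynomial time. The proof rests on a dichotomy for maximum matchings between agents and chores. When agents may disagree about which items are goods, we obtain the same guarantee provided that the items disliked by everyone do not outnumber the agents. The other subjective instances are not resolved here.
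\end{abstract}

\section{Introduction}

An estate comes with debts as well as assets, and a department hands out committee work along with offices. In such problems indivisible \emph{goods} and \emph{chores} are divided together, and an agent may accept a burden because of what comes with it. Envy cannot always be avoided, so one asks for \emph{envy-freeness up to one item} (EF1): any envy should disappear once a suitable item is deleted~\citep{LMMS04,B11,ACIW22}. One also asks for \emph{Pareto optimality} (PO), so that no exchange helps somebody without hurting anybody.

Under additive valuations, the two requirements are compatible when all items are goods~\citep{CKM19} and when all items are chores~\citep{M26}. Neither theorem covers mixtures. \citet{HSVX22} studied mixtures under \emph{lexicographic} preferences, where each item outweighs all less important items combined. They showed that the stronger notion of envy-freeness up to any item (EFX) can fail even for \emph{objective} items, whose classification into goods and chores is common to all agents. This leaves EF1 as the natural target, and they posed its compatibility with PO as an open problem, already for objective items. We solve the objective case.

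\paragraph{Mixed Items:}
The two requirements pull in different directions. EF1 suggests that goods should compensate the agents who are left with the last chores, as in the double round-robin algorithm of \citet{ACIW22}. PO may forbid this. If the compensated agent cares more about the chore than about the good, and somebody else ranks them the other way, then both gain when the two items change hands. The obvious remedy is to attach to a good every chore that its owner finds less important. That can destroy EF1.

\begin{example}\label{ex:main}
The following instance is the EFX counterexample of \citet{HSVX22}. Items are listed in decreasing importance, with $+$ marking the good and $-$ the chores.
\begin{align*}
1,2: ~&~ o_2^- \id o_3^- \id o_4^- \id o_1^+ \id o_5^- \id o_6^- \id o_7^-\\
3,4: ~&~ o_5^- \id o_6^- \id o_7^- \id o_1^+ \id o_2^- \id o_3^- \id o_4^-
\end{align*}
Suppose agent $3$ takes $o_1$ together with $o_2,o_3,o_4$. Agent $4$ cannot take any of the other chores, because both her chore and $o_1$ would have to be deleted to remove her envy. So her bundle is empty. But then agent $1$ or agent $2$ holds two chores and violates EF1 toward her. The other three choices for the owner of $o_1$ are symmetric.

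An EF1 and PO allocation does exist:
\[
A_1=\{o_3\},\qquad A_2=\{o_5,o_6,o_7\},\qquad A_3=\{o_1,o_2\},\qquad A_4=\{o_4\}.
\]
It is produced by the procedure of Section~\ref{sec:spare} with $z=2$ and $s=1$.
\end{example}

\begin{table}[t]
\centering
\small
\begin{tabular}{|l|c|c|c|c|}
\hline
\textbf{Guarantee} & \textbf{Goods} & \textbf{Chores} & \textbf{Objective mixed} & \textbf{Subjective mixed}\\
\hline
EFX + PO & yes$^{a}$ & yes$^{b}$ & no$^{b}$ & no$^{b}$\\
MMS + PO & yes$^{a}$ & yes$^{b}$ & yes$^{c}$ & yes$^{c}$\\
EF1 + PO & yes$^{a}$ & yes$^{b}$ & \textbf{yes} (Thm.~\ref{thm:main}) & \textbf{yes if $|C|\le n$} (Thm.~\ref{thm:few})\\
\hline
\end{tabular}
\caption{Guaranteed existence under lexicographic preferences, with $n$ agents and a set $C$ of items that everyone dislikes. MMS stands for maximin share. Every positive entry comes with a polynomial-time algorithm, and the bold entries are proved here. Sources: $^{a}$\citet{HSVX21}, $^{b}$\citet{HSVX22}, $^{c}$\citet{HMW23}.}
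\label{tab:results}
\end{table}

\paragraph{Contributions.}
Our results are placed in context in Table~\ref{tab:results}.
\begin{itemize}[leftmargin=*]
\item \textbf{Objective items}: Every lexicographic instance with objective mixed items has an EF1 and PO allocation, and one can be found in polynomial time (Theorem~\ref{thm:main}). There is no restriction on the number of agents, the number of items, or the way in which goods and chores interleave in the rankings.
\item \textbf{Subjective items}: The same holds when agents disagree about which items are goods, as long as at most $n$ items are chores for all $n$ agents (Theorem~\ref{thm:few}).
\item \textbf{A matching dichotomy}: For each agent $z$, we try to match the agents to the $n$ most important chores of $z$, allowing an agent only those chores that she ranks below some good. If an agent other than $z$ can be left out of a maximum matching, she can safely hold whichever chore the others turn down, and this yields a solution directly (Proposition~\ref{prop:spare}). If this never happens, then the remedy that failed in Example~\ref{ex:main} succeeds for a suitably chosen agent.
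\end{itemize}

These results fall short of a complete answer in two respects. They leave open the subjective instances with more than $n$ common chores, and they do not extend to general additive valuations.

\section{Related Work}

For additive goods, maximizing Nash welfare gives EF1 and PO~\citep{CKM19}, and such an allocation can be computed in pseudo-polynomial time~\citep{BKV18}. \citet{M26} proved existence for additive chores. For submodular goods the two properties are incompatible~\citep{MS26}. For additive mixed items, \citet{ACIW22} obtained EF1 for any number of agents, and EF1 with PO for two agents. The guarantees for more agents that we are aware of either relax EF1 or restrict the items. For example, PO is compatible with envy-freeness up to $n-1$ reallocations~\citep{BHSS25} and up to one transfer~\citep{LLTZ26}, and with EFX when there is one type of good and one type of chore~\citep{DDI26}.

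Lexicographic goods always admit an EFX and PO allocation~\citep{HSVX21}. \citet{HSVX22} proved the same for chores, and for mixed instances in which some agent's most important item is a good or no item is a chore for everyone. The closest subsequent work is that of \citet{HMW23}, from whom we take the term \emph{terrible chore}. They showed that deciding EFX existence is NP-complete, that MMS and PO are always compatible, and that EF1 and PO are compatible in certain special classes of instances with terrible chores.

For EFX under additive valuations, existence fails for chores~\citep{HT26}. For goods, existence is open and a $1/\sqrt2$-approximation is known~\citep{P26}.

We borrow three ideas. Giving an agent a good together with chores that it outweighs is a variant of the first step in the EFX algorithm of \citet{HSVX22}. Letting the last pickers of chores receive the goods comes from \citet{ACIW22}. We also use the top trading cycles procedure~\citep{SS74}.

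\section{Preliminaries}\label{sec:prelim}

\paragraph{Model.}
An instance has a set $N$ of $n\ge1$ agents and a finite set $M$ of items. Agent $i$ has a set $G_i\subseteq M$ of \emph{goods}, which we say she \emph{likes}. The remaining items are her \emph{chores}. She also has a strict \emph{importance ordering} $\id_i$ on $M$. When $x\id_i y$, we say that $x$ is \emph{above} $y$, and $y$ is \emph{below} $x$, for $i$.

Let $C=M\setminus\bigcup_i G_i$ be the set of \emph{common chores}. The instance is \emph{objective} if all the sets $G_i$ coincide. An \emph{allocation} $A=(A_i)_{i\in N}$ is a partition of $M$ into possibly empty bundles. Agent $i$ is \emph{good-led} in $A$ if $A_i$ is nonempty and its most important item is a good for her.

A common chore is \emph{mild} for $i$ if it is below at least one of her goods, and \emph{terrible} for $i$ otherwise. We write $L_i$ for the set of common chores that are mild for $i$. A common chore below a mild one is itself mild.

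\paragraph{Lexicographic Preferences.}
For distinct bundles $X$ and $Y$, we write $X\succ_i Y$ if the most important item of the symmetric difference $X\triangle Y$, according to $\id_i$, is a good of $i$ that lies in $X$ or a chore of $i$ that lies in $Y$. We write $X\succeq_i Y$ if $X\succ_i Y$ or $X=Y$.

\paragraph{Envy-Freeness.}
Fix an allocation $A$ and distinct agents $i,h$. An item of $A_i\cup A_h$ is \emph{adverse for $(i,h)$} if it is a chore of $i$ in $A_i$ or a good of $i$ in $A_h$. The other items of $A_i\cup A_h$ are \emph{favorable}.

Agent $i$ is \emph{EF1 toward $h$} if no item is adverse, or if $A_i\setminus\{x\}\succeq_i A_h\setminus\{x\}$ for some adverse item $x$. The allocation is EF1 if this holds for all ordered pairs. We verify EF1 throughout by the following test.

\begin{lem}[\textbf{Testing EF1}]\label{lem:ef1}
Agent $i$ is EF1 toward $h$ if at most one item is adverse for $(i,h)$, or if some favorable item has at most one adverse item above it in $\id_i$.
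\end{lem}
\begin{proof}
Delete the most important adverse item, if there is one. Either nothing remains of $A_i\cup A_h$, or the most important remaining item is favorable.
\end{proof}

\paragraph{Pareto Optimality.}
An allocation $B$ \emph{weakly dominates} $A$ if $B_i\succeq_i A_i$ for all $i$. Since preferences over bundles are strict, $A$ is PO exactly when it is weakly dominated only by itself.

A \emph{schedule} is a linear order on the pairs $(i,x)\in N\times M$, called \emph{visits}, in which each agent visits the items in decreasing order of importance. In an objective instance, the \emph{outcome} of a schedule gives each good to its first visitor and each chore to its last visitor. The next lemma is a form of the familiar argument that an allocation without trading cycles is efficient.

\begin{lem}[\textbf{Schedules are efficient}]\label{lem:schedule}
In an objective instance, the outcome of every schedule is PO.
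\end{lem}
\begin{proof}
Let $A$ be the outcome, and suppose that $B\neq A$ weakly dominates it. Take the earliest visit $(i,x)$ with $x\in A_i\triangle B_i$. Then $x$ is the most important item of $A_i\triangle B_i$ for $i$. So $x$ is a good in $B_i\setminus A_i$ or a chore in $A_i\setminus B_i$.

In the first case let $h$ be the owner of $x$ in $A$, and in the second case let $h$ be its owner in $B$. In both cases $x\in A_h\triangle B_h$ and $h$ visits $x$ before $i$ does. This contradicts the choice of $(i,x)$.
\end{proof}

In a \emph{picking sequence} for a set of common chores, agents take turns in a given order, and each takes her least important remaining chore from the set. Thus a chore picked by $i$ is below, for $i$, every chore that is picked later.

\begin{lem}[\textbf{Trading chores}]\label{lem:ttc}
Suppose that each agent in a group holds one common chore. In polynomial time, these chores can be reassigned within the group, one per agent, so that nobody's chore becomes more important to her and the new assignment results from a picking sequence.
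\end{lem}
\begin{proof}
Let each remaining agent point to the holder of her least important remaining chore. Choose a cycle, which may be a loop. Its agents pick next, take the chores they point to, and leave. Repeat until nobody remains. Each agent's original chore is still present when she chooses, so her new chore is no more important.
\end{proof}

\section{Results}\label{sec:results}

Our main result is the following.

\begin{thm}[\textbf{EF1+PO for objective mixed items}]\label{thm:main}
Every lexicographic instance with objective mixed items has an allocation that is EF1 and PO, and one can be found in polynomial time.
\end{thm}

The proof occupies the rest of this section. Sections~\ref{sec:serve} and~\ref{sec:few} apply to subjective items as well. Sections~\ref{sec:spare} and~\ref{sec:proof} assume that the items are objective.

\subsection{Serving One Agent First}\label{sec:serve}

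Let $n\ge2$, and let $p$ be an agent who likes at least one item. Let $g$ be her most important good. To \emph{serve} $p$ is to give her the bundle
\[
B_p=\{g\}\cup L_p\cup\{x\in M: p \text{ is the only agent who likes } x\}.
\]
We write $I-p$ for the instance obtained from $I$ by deleting $p$ and $B_p$. Its set of common chores is $C\setminus L_p$. If $I$ is objective, then $B_p=\{g\}\cup L_p$ and $I-p$ is objective.

\begin{lem}[\textbf{Serving an agent}]\label{lem:serve}
Let $A'$ be an allocation for $I-p$, and let $A$ extend it by $A_p=B_p$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Agent $p$ is good-led and is EF1 toward everyone.
\item For $j\neq p$, the only item of $B_p$ that can be adverse for $(j,p)$ is $g$. In particular, $j$ is EF1 toward $p$ if she is good-led or holds none of her chores.
\item If $A'$ is PO for $I-p$, then $A$ is PO for $I$.
\end{enumerate}
\end{lem}
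\begin{proof}
Every item above $g$ for $p$ is one of her chores and lies outside $B_p$. So no adverse item is above $g$ in any comparison made by $p$, which gives (a).

Every item of $B_p\setminus\{g\}$ is a chore for all other agents. If $j$ is good-led, only $g$ can be an adverse item above the most important item of her own bundle. If she holds none of her chores, only $g$ can be adverse at all. This gives (b).

For (c), let $A^*$ weakly dominate $A$. Since $A^*_p\succeq_p B_p$, the bundle $A^*_p$ contains $g$ and nothing above $g$ for $p$. In particular, it contains no chore from $C\setminus L_p$. Hence every item of $A^*_p\setminus B_p$ is liked by some agent other than $p$. Move each such item to such an agent. Also move each item of $B_p\setminus A^*_p$ to $p$, noting that it is a chore for its current holder.

Every move strictly helps an agent other than $p$ and harms no agent other than $p$. Afterwards, the agents other than $p$ hold an allocation for $I-p$ that weakly dominates $A'$. Since $A'$ is PO, no move was made and $A^*=A$.
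\end{proof}

So serving $p$ preserves efficiency. The only risk is the envy toward $p$ of an agent who holds chores and is not good-led.

\subsection{Few Common Chores}\label{sec:few}

When no agent needs to hold two chores, a picking sequence controls this envy.

\begin{prop}[\textbf{One pick per agent}]\label{prop:few}
Consider any lexicographic instance, and fix a picking sequence for $C$ in which no agent picks twice. One can compute in polynomial time an EF1 and PO allocation with the following property: an agent who is not good-led holds none of her chores except possibly her own pick.
\end{prop}
\begin{proof}
We use induction on $n$. If $n=1$ or $M=\emptyset$, the only allocation works. Otherwise, if $C=\emptyset$, serve any agent who likes some item, apply induction, and use Lemma~\ref{lem:serve}.

Now let $C\neq\emptyset$. Let $x$ be the chore picked last, and let $d$ be its picker. Every other picker has her own pick below $x$.

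\medskip
\noindent\textbf{Case 1:} \emph{$x$ is mild for some agent $p$.}
Serve $p$. Her own pick, if she has one, is $x$ or is below $x$, so it belongs to $L_p$. Deleting the picks in $L_p$ therefore leaves a picking sequence for the common chores of $I-p$. Apply induction with this sequence.

By Lemma~\ref{lem:serve}, it remains to consider an agent $j\neq p$ who is not good-led and holds her pick as her only chore. That chore is below $x$ for $j$, and $x\in B_p$ is favorable for $(j,p)$. At most one adverse item, namely the top good of $p$, is above $x$. So $j$ is EF1 toward $p$.

\medskip
\noindent\textbf{Case 2:} \emph{$x$ is terrible for every agent.}
Give $d$ the bundle $A_d=\{x\}\cup G_d$, and delete her and this bundle. The common chores of the remaining instance are $C\setminus\{x\}$. Apply induction with the last pick removed, and let $A$ be the combined allocation.

For every $j\neq d$, the chore $x$ is above all goods of $j$ and above all items of $A_j$. Indeed, either $j$ is good-led, or her only possible chore is her own pick. Thus $x$ is a favorable item for $(j,d)$ with no adverse item above it. For the pair $(d,j)$, the only adverse item is $x$. So $A$ is EF1.

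For the same reason, every bundle containing $x$ is strictly worse than $A_j$ for $j\neq d$. An allocation that weakly dominates $A$ must therefore give $x$ to $d$. Since $A_d$ is her best bundle among those containing $x$, she must receive exactly $A_d$. Pareto optimality now follows by induction.

\medskip
Each step removes an agent and takes polynomial time.
\end{proof}

If $|C|\le n$, any $|C|$ distinct agents can serve as the pickers. This gives our result for subjective items.

\begin{thm}[\textbf{EF1+PO with few common chores}]\label{thm:few}
Every lexicographic mixed instance with $n$ agents and at most $n$ common chores has an EF1 and PO allocation, and one can be found in polynomial time.
\end{thm}

\subsection{Instances with a Spare Agent}\label{sec:spare}

From now on the instance is objective, with set of goods $G$. Suppose that $|C|\ge n\ge2$. For an agent $z$, let $R_z$ be the set of her $n$ most important chores. Let $H_z$ be the bipartite graph between $N$ and $R_z$ that joins $i$ to $c$ whenever $c$ is mild for $i$. An agent $s\neq z$ is \emph{spare for $z$} if some maximum matching of $H_z$ leaves $s$ unmatched.

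\begin{prop}[\textbf{Using a spare agent}]\label{prop:spare}
If $s$ is spare for $z$, then one can compute in polynomial time an EF1 and PO allocation in which $z$ holds exactly one chore of $R_z$ and every other agent holds exactly one chore.
\end{prop}

\begin{proof}
Agent $z$ will receive $C\setminus R_z$, and every agent will receive one chore of $R_z$. Let $\nu$ be the size of a maximum matching of $H_z$.

\paragraph{Description of algorithm.}
We maintain a bijection $c\colon N\to R_z$ and a sequence $p_1,\dots,p_k$ of distinct agents other than $s$, called \emph{leaders}. The \emph{head} of $p_t$ is her most important good $g_t$ in $G\setminus\{g_1,\dots,g_{t-1}\}$. Goods that are not heads are \emph{free}. Agents other than $s$ and the leaders are \emph{followers}. We keep four invariants.
\begin{enumerate}[label=(I\arabic*)]
\item Every leader's chore is below her head, in her own ordering.
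\item If $j$ is a follower and $h$ is not, then $c(h)\id_j c(j)$.
\item At least $\nu$ agents other than $s$ hold a chore that is mild for them.
\item Every chore held by a leader or by $s$ is terrible for $s$.
\end{enumerate}
Invariant (I3) already implies that $c(s)$ is terrible for $s$, because otherwise $H_z$ would have a matching of size $\nu+1$.

\medskip
\noindent\textbf{Step 1.} \emph{Initialization.}
Start with no leaders. Take a maximum matching that misses $s$, and extend it arbitrarily to a bijection $c$. Then \emph{settle} the followers: while some follower $j$ has $c(s)$ below $c(j)$, exchange the chores of $j$ and $s$.

Each exchange lowers a follower's chore in her own ordering. So settling takes at most $n^2$ exchanges and preserves (I3). When it ends, all four invariants hold.

\medskip
\noindent\textbf{Step 2.} \emph{Promotion.}
Form a directed graph on $s$ and the leaders. It has an arc from $h$ to a leader $p\neq h$ whenever $c(h)$ is below the head of $p$ in $\id_p$. Let $U$ be the set of vertices reachable from $s$, including $s$, and put $K=\{c(h):h\in U\}$.

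Suppose that some follower $q$ has a chore $y\in K$ below a free good. Choose a simple path $s=h_0,h_1,\dots,h_r$ with $c(h_r)=y$, possibly with $r=0$. Simultaneously give $c(h_{t-1})$ to $h_t$ for $1\le t\le r$, and give $y$ to $s$. This preserves (I1), and hence (I3). It does not change the set of chores held by non-followers, so it also preserves (I2) and (I4).

Next, exchange the chores of $q$ and $s$, and make $q$ the next leader. Her head is her most important free good, so it is above $y$. Finally, settle the remaining followers again. The invariants hold afterwards:
\begin{itemize}
\item (I1) holds by the choice of $q$.
\item (I3) holds because $q$ now has a mild chore and settling only lowers the followers' chores.
\item The leaders now hold exactly the chores that were held by non-followers before the exchange. So (I2) and (I4) hold for these chores.
\item For the new chore of $s$, (I2) follows from settling and (I4) follows from (I3).
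\end{itemize}

Repeat Step 2, recomputing $U$ and $K$, for as long as such a follower exists. There are at most $n-1$ promotions. At the end, every follower has all of $K$ above all free goods. By the definition of $U$, every leader outside $U$ has all of $K$ above her head, and her head is above all free goods. Therefore:
\begin{equation}\label{eq:K}
\text{every agent outside $U$ has every chore of $K$ above every free good.}
\end{equation}
From here on, $U$ and $K$ are fixed.

\medskip
\noindent\textbf{Step 3.} \emph{Ordering the chores.}
Apply Lemma~\ref{lem:ttc} separately to three groups: the followers, the leaders outside $U$, and $U$. Each group keeps its set of chores, and no agent's chore becomes more important to her. Hence (I1), (I2), and (I4) remain true.

Give $C\setminus R_z$ to $z$. The resulting allocation of $C$ comes from a single picking sequence with four parts:
\begin{enumerate}
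\item Agent $z$ picks $C\setminus R_z$, which consists of her least important chores.
\item The followers pick, in the order given by Lemma~\ref{lem:ttc}. By (I2), none of them prefers a non-follower's chore.
\item The leaders outside $U$ pick, in the order given by Lemma~\ref{lem:ttc}. Each has her own chore below her head and all of $K$ above it, so none prefers a chore of $K$.
\item The agents of $U$ pick the chores of $K$, in the order given by Lemma~\ref{lem:ttc}.
\end{enumerate}
Every leader has \emph{all} of her chores below her head. This includes $z$ if she is a leader, because $C\setminus R_z$ is below $c(z)$ for her.

\medskip
\noindent\textbf{Step 4.} \emph{Allocating the goods.}
We build a schedule. To \emph{advance} an agent to an item is to let her continue her visits until she has visited that item. Nothing happens if she has visited it already.

First advance $p_1,\dots,p_k$, in this order, to their heads. Then treat the chores in the reverse of their picking order, so that those of $K$ come first. To treat a chore, advance all agents other than its owner to it, and then advance its owner to it. Immediately after the last chore of $K$ has been treated, let $s$ visit all her remaining items. After all chores have been treated, complete the schedule arbitrarily. Let $A$ be its outcome.

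\paragraph{Guaranteeing PO.}
The allocation $A$ is PO by Lemma~\ref{lem:schedule}. We must check that it gives the items to the intended agents.

No owner visits one of her chores before it is treated. A leader does not reach her chores on the way to her head. An agent does not reach one of her chores while advancing to a chore that was picked later, because the later chore is above it for her. Finally, $s\neq z$ owns only one chore, which lies in $K$ and is treated before she finishes her list. So each chore's last visitor is its owner from Step 3.

On the way to her head, a leader visits no goods except earlier heads. Hence each leader receives her own head. By \eqref{eq:K}, no agent outside $U$ visits a free good while $K$ is being treated. Immediately afterwards, $s$ visits every free good that is still unvisited. So all free goods go to agents in $U$. In particular, followers receive no goods, and a leader outside $U$ receives only her head.

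\paragraph{Guaranteeing EF1.}
Fix distinct agents $i$ and $h$. We apply Lemma~\ref{lem:ef1}.

\medskip
\noindent\textbf{Case 1:} \emph{$i$ is a leader.}
Her head is favorable and is above all of her chores. The only goods above it are heads of earlier leaders, and $h$ holds at most one head. So at most one adverse item is above her head.

\medskip
\noindent\textbf{Case 2:} \emph{$i=s$.}
If $h$ is a follower, the only adverse item is $c(s)$. If $h$ is a leader, then $c(h)$ is favorable and, by (I4), is above every good for $s$. The only adverse item that can be above it is $c(s)$.

\medskip
\noindent\textbf{Case 3:} \emph{$i$ is a follower and $h$ is not.}
The chore $c(h)$ is favorable. By (I2) it is above $c(i)$, and hence above every chore that $i$ holds. If $h$ holds free goods, then $h\in U$, and $c(h)$ is above these goods by \eqref{eq:K}. So the only adverse item that can be above $c(h)$ is the head of $h$, if she has one.

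\medskip
\noindent\textbf{Case 4:} \emph{$i$ and $h$ are both followers.}
Neither holds a good. If $i\neq z$, the only adverse item is $c(i)$. If $i=z$, the favorable chore $c(h)\in R_z$ is above all of $C\setminus R_z$, so only $c(z)$ can be an adverse item above it.

\medskip
Thus $A$ is EF1. Each of the four steps takes polynomial time.
\end{proof}

\subsection{Objective Mixed Items}\label{sec:proof}

It remains to handle instances in which nobody is spare. The absence of spare agents forces every agent's set of mild chores to meet every other agent's list of most important chores. This is what makes it safe to serve an agent first.

\begin{proof} (of Theorem~\ref{thm:main})
We prove by induction on $n$ that every objective instance with $n$ agents has an EF1 and PO allocation with the following additional property:
\begin{equation}\label{eq:star}
\text{each agent is good-led or holds at most one of her $n$ most important chores.}\tag{$\ast$}
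\end{equation}
If there are fewer than $n$ chores, ``her $n$ most important chores'' means all of them.

For $n=1$ the only allocation works. If $|C|\le n$, apply Proposition~\ref{prop:few}. If $|C|>n\ge2$ and some agent is spare for another, apply Proposition~\ref{prop:spare}. Both propositions give allocations that satisfy \eqref{eq:star}.

We may therefore assume that $|C|>n\ge 2$ and that, for every $z$, every maximum matching of $H_z$ covers $N\setminus\{z\}$. In particular, $G\neq\emptyset$ and
\begin{equation}\label{eq:meet}
L_i\cap R_j\neq\emptyset\qquad\text{for all distinct agents } i,j.
\end{equation}

Choose an agent $p$ whose set $L_p$ is maximal under inclusion among the sets $L_i$, and let
\[
Q=\{j\in N: L_j\neq L_p\}.
\]
For $j\in Q$, let $f_j$ be the most important chore of $L_p$ according to $\id_j$. It exists and belongs to $R_j$ by \eqref{eq:meet}. Maximality of $L_p$ gives $L_p\not\subseteq L_j$, so some chore of $L_p$ is terrible for $j$. Hence $f_j$ is terrible for $j$ as well.

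Serve $p$. Whatever allocation we then choose for $I-p$, the chore $f_j$ is favorable for $(j,p)$ and is above every good for $j$. Consequently,
\begin{equation}\label{eq:safe}
\text{an agent $j\in Q$ is EF1 toward $p$ if she holds at most one chore above $f_j$.}
\end{equation}

\medskip
\noindent\textbf{Case 1:} \emph{$Q=N\setminus\{p\}$.}
Apply induction to $I-p$. By Lemma~\ref{lem:serve}, the combined allocation is PO, agent $p$ is good-led and EF1 toward everyone, and every other good-led agent is EF1 toward $p$.

Let $j\neq p$ be an agent who is not good-led. By induction, she holds at most one of her $n-1$ most important chores in $C\setminus L_p$. Since $f_j\in R_j\cap L_p$, the set $R_j\setminus L_p$ has at most $n-1$ elements, and these are her most important chores in $C\setminus L_p$. So she holds at most one chore of $R_j$, which proves \eqref{eq:star}. Every chore above $f_j$ for $j$ lies in $R_j$, so she is EF1 toward $p$ by \eqref{eq:safe}.

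\medskip
\noindent\textbf{Case 2:} \emph{Some agent $p'\neq p$ has $L_{p'}=L_p$.}
We first show that $|C\setminus L_p|\le|Q|$. Take a maximum matching of $H_p$. It covers $N\setminus\{p\}$. The agents $p$ and $p'$ have the same neighbors in $H_p$. If the matching missed $p$, we could transfer the edge of $p'$ to $p$, making $p'$ spare for $p$. This is excluded, so the matching is perfect.

In particular, $R_p$ contains a chore that is mild for $p$. Every chore that is terrible for $p$ is above that one, so $C\setminus L_p\subseteq R_p$. The perfect matching assigns each chore of $C\setminus L_p$ to a distinct agent for whom it is mild. Such an agent belongs to $Q$, which proves the inequality.

Now apply Proposition~\ref{prop:few} to $I-p$, using $|C\setminus L_p|$ distinct agents of $Q$ as the pickers. Every agent $j\neq p$ is then good-led, or holds no chore, or belongs to $Q$ and holds exactly one chore. In the first two situations she is EF1 toward $p$ by Lemma~\ref{lem:serve}(b). In the third she is EF1 toward $p$ by \eqref{eq:safe}. The remaining EF1 conditions and PO follow from Proposition~\ref{prop:few} and Lemma~\ref{lem:serve}. Property \eqref{eq:star} is immediate.

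\paragraph{Running time.}
An agent $s\neq z$ is spare for $z$ exactly when deleting $s$ from $H_z$ does not reduce the size of a maximum matching. So $O(n^2)$ bipartite matching computations determine which case applies. Only Case 1 calls the procedure again, and it does so once, with one agent fewer. The algorithm therefore runs in polynomial time.
\end{proof}

\section{Concluding Remarks}

For objective goods and chores under lexicographic preferences, EFX may be unattainable, but EF1 can always be achieved together with Pareto optimality. The algorithm uses only the agents' importance orderings, picking sequences, and bipartite matchings.

The main question left by this work is the subjective case with more than $n$ common chores. Our argument needs objectivity in Step 4 of Proposition~\ref{prop:spare}, where the spare agent collects every free good that nobody has reached. If she dislikes some of those items, they must go elsewhere, and the invariants no longer protect the agents who envy their recipients. It would also be interesting to know whether EF1, PO, and maximin share can be guaranteed simultaneously for objective items, and whether Theorem~\ref{thm:main} survives when importance orderings have ties.

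\end{document}
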